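\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\sm}{\setminus}
\newcommand{\sbst}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{choice}[thm]{Choice}

\title[Cantor cubes and masas]
{Cantor cubes need not be Gelfand spaces of masas of the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
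Consistently, every maximal abelian self-adjoint subalgebra of the Calkin
algebra whose Gelfand space maps onto $[0,1]^\fc$ contains a copy of the
Banach space $\ell_\infty$. It follows that ZFC does not decide whether
$C(\{0,1\}^\fc)$ is isomorphic to a masa of the Calkin algebra, which answers
a question of Koszmider. The model is obtained by iterating a tree forcing
whose theory is developed here in full. We also describe, in ZFC, a masa
without nontrivial projections.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be the separable infinite-dimensional Hilbert space, let
$\cQ=\cB(H)/\cK(H)$ be the Calkin algebra, and let $\pi:\cB(H)\to\cQ$ be the
quotient map. A \emph{masa} is a maximal abelian self-adjoint subalgebra.
Each masa of $\cQ$ is equal to its commutant in $\cQ$, and has the form $C(K)$
for a compact space $K$, its \emph{Gelfand space}. The cardinality of the
continuum is denoted by $\fc$.

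Johnson and Parrott \cite{JP} proved that $\pi$ maps masas of $\cB(H)$ onto
masas of $\cQ$. Under the Continuum Hypothesis (CH), Anderson \cite{Anderson}
found a masa which is generated by projections and is not of this form, and
the hypothesis was weakened in \cite{ShSt}. Koszmider \cite{Kosz} obtained
such masas in ZFC. He also proved that under CH every totally disconnected
compact space of weight at most $\fc$ without $G_\delta$ points is the Gelfand
space of a masa. In the introduction of \cite{Kosz} he lists several algebras
which are masas under CH for this reason, and asks whether such masas exist in
ZFC. The first on the list is $C(\{0,1\}^\fc)$.

Certain algebras consistently fail to be masas because they do not embed in
$\cQ$ at all (see \cite[\S1]{Kosz}), or because their Gelfand spaces have
points of character smaller than $\mathfrak p$ \cite{Small}. Neither reason can
apply to $C(\{0,1\}^\fc)$. It embeds in $\ell_\infty/c_0$ in ZFC, and all
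points of $\{0,1\}^\fc$ have character $\fc$. We answer the question for this
algebra by a different argument, which applies to a much larger class.

\begin{thm}\label{main}
If ZFC is consistent, then so is ZFC together with $\fc=\aleph_2$ and the
following statement: Each masa of $\cQ$ whose Gelfand space maps continuously
onto $[0,1]^\fc$ has a closed subspace isomorphic to $\ell_\infty$.
\end{thm}

A compact space is \emph{dyadic} if it is a continuous image of some
$\{0,1\}^\kappa$. Products of compact metric spaces are dyadic, and so are
compact groups \cite{Kuz}.

\begin{cor}\label{cube}
In the model of Theorem \ref{main}, no dyadic space of weight $\fc$ is the
Gelfand space of a masa of $\cQ$. In particular, the statement that
$C(\{0,1\}^\fc)$ is $*$-isomorphic to a masa of $\cQ$ is independent of ZFC.
\end{cor}

The theorem gives no information on those algebras in Koszmider's list which
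contain $\ell_\infty$, such as $L_\infty(\{0,1\}^\fc)$. Nor does it concern
the smaller cube $\{0,1\}^{\aleph_1}$, which is the Gelfand space of a masa in
the Cohen model \cite{Small}.

The proof has two parts. If a large family of operators lying over a masa
carries a suitable measure, then the Fourier coefficients of this family
produce further elements of the masa. This is shown in Section \ref{large}.
Sections \ref{trees}--\ref{model} provide a model in which such a measure
always exists. The closest earlier construction is that of Ros\l anowski and
Shelah \cite{RS}. From it we take the idea of using a tree forcing to add a
continuous map which meets old nonnull sets in nonnull sets. Our trees are
different, since our map must have a very thin range.

One feature of $\{0,1\}^\fc$ emphasized in \cite{Kosz} is that it has
nontrivial convergent sequences. In Section \ref{zfc} we show that this feature
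alone can be obtained in ZFC, as can a connected Gelfand space.

\section{Making masas large}\label{large}

Let $\lambda$ be the usual product measure on $2^\w$. A subset of a compact
metric space is \emph{full} for a Borel probability measure $\mu$ if it meets
each Borel (equivalently, each compact) set of positive measure. In $2^\w$ the
measure is $\lambda$, unless another one is named. By Fubini's theorem, a finite
product of full sets is full for the product measure.

\begin{defn}
Let $L$ be a compact metric space and let $\varphi_i:L\to[-1,1]$, $i\in\w$, be
continuous. A set $X\sbst L$ is \emph{independent} if for all disjoint finite
$X_0,X_1\sbst X$ there is $i$ such that $\varphi_i>1/2$ on $X_0$ and
$\varphi_i<-1/2$ on $X_1$.

The principle $(*)$ says that for all such $L$ and $\varphi_i$, and each
independent $X\sbst L$ of cardinality $\fc$, there are a Borel map
$\Phi:2^\w\to L$ and natural numbers $i_n$, $n\in\w$, such that:
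\begin{enumerate}
\item $\Phi^{-1}[X]$ is full; and
\item for almost every $z\in2^\w$, we have
$(-1)^{z(n)}\varphi_{i_n}(\Phi(z))>1/2$ for all but finitely many $n$.
\end{enumerate}
\end{defn}

We use the following theorem of Rosenthal, in which $e_j$ are the unit vectors
of $\ell_\infty$.

\begin{lem}[{\cite[Proposition 1.2, Theorem 3.4]{Ros}}]\label{rosenthal}
Let $\Lambda$ be a bounded operator from $\ell_\infty$ to a Banach space, with
$\inf_j\|\Lambda e_j\|>0$. Then for some infinite $J\sbst\w$, the restriction
of $\Lambda$ to $\ell_\infty(J)$ is an isomorphic embedding.
\end{lem}

\begin{thm}\label{operators}
Assume $(*)$. If $M$ is a masa of $\cQ$ whose Gelfand space maps continuously
onto $[0,1]^\fc$, then $M$ has a subspace isomorphic to $\ell_\infty$.
\end{thm}

\begin{proof}
Let $L$ be the set of self-adjoint contractions on $H$, with the weak operator
topology. This is a compact metrizable space. Fix a dense sequence of vectors
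$\xi_i$ in the unit sphere of $H$, and put
$\varphi_i(u)=\langle u\xi_i,\xi_i\rangle$.

Map the Gelfand space of $M$ onto $[-1,1]^\fc$. The coordinates of this map are
self-adjoint contractions in $M$. Lift each of them to an element of $L$, and
let $X$ be the set of these lifts. If $u_1,\dots,u_k\in X$ are distinct and
$\sigma_1,\dots,\sigma_k\in\{-1,1\}$, then $k$ belongs to the spectrum of
$\pi(\sum_j\sigma_ju_j)$, and therefore to that of $\sum_j\sigma_ju_j$. Thus
$\sum_j\sigma_j\varphi_i(u_j)>k-1/2$ for some $i$. No summand exceeds $1$, so
each of them exceeds $1/2$. This shows that $X$ is independent.

Take $\Phi$ and $i_n$ as in $(*)$, and define self-adjoint operators $b_n$ by
$$b_n\xi=\int(-1)^{z(n)}\,\Phi(z)\xi\;d\lambda(z)\qquad(\xi\in H).$$
By (2) and Fatou's lemma,
$\liminf_n\langle b_n\xi_{i_n},\xi_{i_n}\rangle\ge1/2$, and hence
\begin{equation}\label{norms}
\liminf_n\|b_n\|\ge1/2.
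\end{equation}
The functions $z\mapsto(-1)^{z(n)}$ are orthonormal. Bessel's inequality in
$L_2(\lambda;H)$ gives $\sum_n\|b_n\xi\|^2\le\|\xi\|^2$. So $b_n\to0$ strongly,
and $R\xi=(b_n\xi)_{n\in\w}$ defines a contraction $R:H\to\ell_2\otimes H$.

Let $a\in\cB(H)$ be self-adjoint, with $\pi(a)\in M$. We claim that
$Ra-(1\otimes a)R$ is compact. By Bessel's inequality again,
$$\|(Ra-(1\otimes a)R)\eta\|^2=\sum_n\|[b_n,a]\eta\|^2
\le\int\|[\Phi(z),a]\eta\|^2\,d\lambda(z).$$
Suppose that $\eta_k\to0$ weakly. The set of all $z$ with
$\|[\Phi(z),a]\eta_k\|\to0$ is Borel. It contains $\Phi^{-1}[X]$, because
$[u,a]$ is compact for $u\in X$. By (1), it has measure one. Dominated
convergence now gives $\|(Ra-(1\otimes a)R)\eta_k\|\to0$, which proves the claim.

Regard $s\in\ell_\infty$ as a diagonal operator on $\ell_2$, and put
$$\Theta(s)=R^*(s\otimes1)R=\sum_ns(n)\,b_n^2,$$
the sum converging strongly. By the claim and its adjoint, both $\Theta(s)a$ and
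$a\Theta(s)$ are compact perturbations of $R^*(s\otimes a)R$. Thus
$\pi(\Theta(s))$ commutes with $M$, and so it belongs to $M$.

Let $I\sbst\w$ be infinite and let $p$ be a projection of finite rank. For
$n\in I$ we have $b_n^2\le\Theta(1_I)$, and therefore
$$\|(1-p)\Theta(1_I)(1-p)\|\ge\|b_n(1-p)\|^2.$$
Since $\|b_np\|\to0$, it follows from \eqref{norms} that the left side is at
least $1/4$. As $p$ was arbitrary, $\|\pi(\Theta(1_I))\|\ge1/4$.

Finally, partition $\w$ into infinite sets $I_j$, $j\in\w$, and apply Lemma
\ref{rosenthal} to the operator $s\mapsto\pi(\Theta(\sum_js(j)1_{I_j}))$ from
$\ell_\infty$ to $M$.
\end{proof}

Theorem \ref{main} is thereby reduced to the consistency of $(*)$ with
$\fc=\aleph_2$. Before turning to that, we derive the corollary.

\begin{proof}[Proof of Corollary \ref{cube}]
Suppose that $\Lambda:\ell_\infty\to C(\{0,1\}^\kappa)$ is an isomorphic
embedding. All the functions $\Lambda e_j$ depend only on the coordinates in
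some countable $I\sbst\kappa$. Restriction to $\{0,1\}^I\times\{0\}$ preserves
their norms. By Lemma \ref{rosenthal}, the separable space $C(\{0,1\}^I)$
contains $\ell_\infty$, which is absurd. Hence $C(K)$ contains no copy of
$\ell_\infty$ when $K$ is dyadic.

On the other hand, $\{0,1\}^\fc$ maps onto $[0,1]^\fc$. A dyadic space of
regular uncountable weight $\kappa$ contains a copy of $\{0,1\}^\kappa$
\cite{Hagler}. By Tietze's theorem, each dyadic space of weight $\fc=\aleph_2$
maps onto $[0,1]^\fc$ as well, and Theorem \ref{main} applies. The other half of
the independence is \cite[Theorem 1.1(B)]{Kosz}, quoted in the introduction.
\end{proof}

\section{Interlude: Forcing with thick trees}\label{trees}

In forcing, $q\le p$ means that $q$ is stronger. Borel sets and maps are
reinterpreted in extensions by means of their codes, and we use
$\Pi^1_1$-absoluteness without further mention.

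For a finitely branching tree $T$ of finite sequences, $[T]$ is the set of its
infinite branches. For $t\in T$, let $S_T(t)=\{f:t\cat f\in T\}$, and let $T_t$
consist of the nodes of $T$ comparable with $t$. The \emph{walk} on $T$ starts
at the root, always moves to a uniformly chosen immediate successor, and stops
if it reaches a terminal node. For a Borel set $B$, let $m_T(B)$ be the
probability that the walk never stops and its branch belongs to $B$.

\begin{lem}\label{prune}
Assume that $C$ is closed and $m_T(C)>0$. Then there are $k\in\w$ and a nonempty
subtree $T'\sbst T$ without terminal nodes, such that $[T']\sbst C$ and
$|S_{T'}(t)|\ge2^{-|t|-k}|S_T(t)|$ for each $t\in T'$.
\end{lem}

\begin{proof}
Put $v(t)=m_{T_t}(C)$, $c=m_T(C)$, and $c_n=c(1+2^{-n})/2$. Let $T'$ consist of
the $t\in T$ with $v(t\res n)\ge c_n$ for all $n\le|t|$. Suppose that $t\in T'$
has length $n$, and that a proportion $\theta$ of its immediate successors
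belong to $T'$. Since $v(t)$ is the average of $v$ over these immediate
successors in $T$, we get $c_n\le\theta+c_{n+1}$, that is,
$\theta\ge c\,2^{-n-2}$. Each node of $T'$ extends to an element of the closed
set $C$, so $[T']\sbst C$.
\end{proof}

\begin{defn}
A \emph{parameter} is a sequence $\ell$ of positive integers. Given $\ell$, put
$$W_n=\{0,1\}^{n+1},\qquad Y_n=\{0,1\}^{\ell(n)},\qquad \Sigma_n=Y_n^{W_n}.$$
For $d\in\w$, a set $S\sbst\Sigma_n$ is \emph{$d$-thick} if there is
$E\sbst W_n$ with $|E|\le d$, such that all members of $S$ agree on $E$ and
$$|S|\ge2^{-d}\,|Y_n|^{|W_n\sm E|}.$$
Let $T\sbst\bigcup_n\prod_{k<n}\Sigma_k$ be a nonempty tree without terminal
nodes. Define $d_T(n)$ to be the least $d$ such that $S_T(t)$ is $d$-thick for
all $t\in T$ of length $n$. The forcing $\QQ_\ell$ consists of all such trees with
$$\lim_n d_T(n)/n^2=0,$$
ordered by inclusion.
\end{defn}

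If $S$ is $d$-thick, $S'\sbst S$, and $|S'|\ge2^{-k}|S|$, then $S'$ is
$(d+k)$-thick. Lemma \ref{prune} therefore has the following consequence.

\begin{cor}\label{positive}
If $T\in\QQ_\ell$ and $B$ is a Borel set with $m_T(B)>0$, then there is $T'\le T$
with $[T']\sbst B$.\qed
\end{cor}

If $T$ is a condition and $t\in T$, then $T_t$ is a condition. If $T\not\sbst R$
and $t\in T\sm R$, then $[T_t]\cap[R]=\emptyset$. It follows that $\QQ_\ell$ is
separative, and that a generic filter has the form $\{T:g\in[T]\}$ for a unique
$g\in\prod_n\Sigma_n$. We denote the name of $g$ by $\dot g$. All sufficiently
long nodes of a condition split, so $g$ is a new real.

\begin{lem}\label{front}
Assume that $T\in\QQ_\ell$, that $D\sbst\QQ_\ell$ is open and dense, and that
$d_T(n)+1\le\eps n^2$ for all $n\ge n_0$. Then there is $T'\le T$ such that:
\begin{enumerate}
\item $T'$ and $T$ have the same nodes of length at most $n_0$;
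\item $d_{T'}(n)\le\eps n^2$ for all $n\ge n_0$; and
\item $T'_s\in D$ for all sufficiently long $s\in T'$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a node $t\in T$ of length at least $n_0$ \emph{good} if there is $R\le T_t$
such that $d_R(n)\le\eps n^2$ for all $n\ge|t|$, and $R_s\in D$ for all
sufficiently long $s\in R$. Otherwise call it \emph{bad}. If at least half of
the immediate successors of $t$ are good, then the union of their witnesses
shows that $t$ is good.

Suppose that some $t$ of length $n_0$ is bad. Start from $t$, and retain only
the bad successors at each step. The resulting tree $U$ satisfies
$d_U(n)\le d_T(n)+1$ for $n\ge n_0$, so it is a condition. Take $R\le U$ in $D$.
If $s\in R$ is long enough, then $R_s$ witnesses that $s$ is good, a
contradiction.

So all nodes of length $n_0$ are good. Let $T'$ be the union of their witnesses.
\end{proof}

\begin{prop}\label{fusion}
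Let $N$ be a countable transitive model of a large enough fragment of ZFC, with
$\ell\in N$ and $T\in\QQ_\ell\cap N$. There is $T^*\le T$ such that for each
$g\in[T^*]$, the set $\{R\in\QQ_\ell\cap N:g\in[R]\}$ is a generic filter over
$N$. Consequently, $\QQ_\ell$ is proper.
\end{prop}

\begin{proof}
Let $D_j$, $j\in\w$, enumerate the open dense subsets of $\QQ_\ell\cap N$ which
belong to $N$. Put $T^0=T$. Given $T^j\in N$, choose $n_j$, larger than those
chosen earlier, such that $d_{T^j}(n)+1\le2^{-j}n^2$ for $n\ge n_j$. Apply Lemma
\ref{front} in $N$ to $T^j$, $D_j$, $2^{-j}$ and $n_j$, and call the result
$T^{j+1}$. Let $T^*=\bigcap_jT^j$. For $n_j\le n<n_{j+1}$ we have
$d_{T^*}(n)=d_{T^{j+1}}(n)\le2^{-j}n^2$, so $T^*$ is a condition.

Each $g\in[T^*]$ is a branch of some member of $D_j$, for every $j$. To see that
we obtain a filter, note that for $R_0,R_1\in\QQ_\ell\cap N$ one of the sets
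$D_j$ consists of the conditions which are either contained in $R_0\cap R_1$, or
have no branch in $[R_0]\cap[R_1]$. For properness, apply the first assertion to
the transitive collapse of a countable elementary submodel.
\end{proof}

\section{Catching a full set}\label{catch}

Each $g\in\prod_n\Sigma_n$ defines a continuous map $h_g:2^\w\to2^\w$ by
$$h_g(z)=g(0)(z\res1)\cat g(1)(z\res2)\cat g(2)(z\res3)\cat\cdots.$$
If $\ell$ grows quickly, the range of $h_g$ is very thin. The main lemma says
that the generic map nevertheless takes many of its values in any old full set.
The estimate in its proof does not depend on $\ell$, and this will allow us to
choose $\ell$ freely afterwards.

\begin{lem}\label{mainlemma}
If $X\sbst2^\w$ is full, then $\QQ_\ell$ forces that $h_{\dot g}^{-1}[X]$ is full.
\end{lem}

\begin{proof}
Suppose that $T$ forces $\dot F$ to be a compact subset of $2^\w$ of positive
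measure. Apply Proposition \ref{fusion} to the collapse of a countable
elementary submodel containing these objects, and evaluate $\dot F$ along each
branch. After strengthening $T$, we obtain compact sets $F_g$ of positive
measure, depending in a Borel way on $g\in[T]$, such that
$T\Vdash\dot F=F_{\dot g}$. It suffices to find $z\in2^\w$, $x\in X$ and
$T'\le T$ such that
\begin{equation}\label{goal}
z\in F_g\quad\text{and}\quad h_g(z)=x\qquad\text{for all }g\in[T'].
\end{equation}

For $t\in T$ of length $n$, fix a set $E_t\sbst W_n$ witnessing that $S_T(t)$ is
$d_T(n)$-thick. For $w\in W_n$ and $y\in Y_n$, put
$$\rho(t,w,y)=|Y_n|\cdot\frac{|\{f\in S_T(t):f(w)=y\}|}{|S_T(t)|}.$$
Let $\delta_n=(n+2)^{-2}$. Call $(t,w,y)$ \emph{balanced} if
$|\rho(t,w,y)-1|\le\delta_n$. This implies $w\notin E_t$, since for $w\in E_t$
the value of $\rho$ is $0$ or $|Y_n|$.

\smallskip\noindent\emph{Step 1: Most triples are balanced.}
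Fix $t$ of length $n$, write $d=d_T(n)$, and choose $f\in S_T(t)$ uniformly at
random. Let $\operatorname{Ent}$ denote Shannon entropy, with natural
logarithms. We use its subadditivity and Pinsker's inequality (see \cite{CT}).
By subadditivity and thickness,
$$\sum_{w\notin E_t}\operatorname{Ent}(f(w))\ge\log|S_T(t)|
\ge|W_n\sm E_t|\log|Y_n|-d.$$
The $\ell_1$-distance between the law of $f(w)$ and the uniform law on $Y_n$ is
$$\Delta_w=\frac1{|Y_n|}\sum_{y\in Y_n}|\rho(t,w,y)-1|.$$
Pinsker's inequality says that
$\Delta_w^2\le2(\log|Y_n|-\operatorname{Ent}(f(w)))$. So
$\sum_{w\notin E_t}\Delta_w^2\le2d$, and by the Cauchy--Schwarz inequality
$\sum_{w\notin E_t}\Delta_w\le\sqrt{2d\,|W_n|}$.

For an unbalanced triple we have $\rho\le(1+\delta_n^{-1})|\rho-1|$. Hence, for
fixed $w$, the probability that $(t,w,f(w))$ is unbalanced is at most
$(1+\delta_n^{-1})\Delta_w$. If $w\in W_n$ is also chosen uniformly,
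independently of $f$, this probability is at most
$$\frac{d}{2^{n+1}}+\bigl(1+(n+2)^2\bigr)\sqrt{\frac{d}{2^n}}.$$
Since $d_T(n)\le n^2$ for large $n$, these bounds are summable.

By the Borel--Cantelli lemma, for $(m_T\times\lambda)$-almost every $(g,z)$ the
triple
\begin{equation}\label{triple}
\bigl(g\res n,\ z\res(n+1),\ g(n)(z\res(n+1))\bigr)
\end{equation}
is balanced for all large $n$. The set $\{(g,z):z\in F_g\}$ has positive measure.
By Fubini's theorem, there are $z\in2^\w$, a node $t_0\in T$ of some length
$n_0$, and a compact $C\sbst[T_{t_0}]$ with $m_T(C)>0$, such that for each
$g\in C$ we have $z\in F_g$ and \eqref{triple} is balanced for all $n\ge n_0$.
Write $w_n=z\res(n+1)$.

\smallskip\noindent\emph{Step 2: Choosing $x$.}
Split each $x\in2^\w$ into consecutive blocks $x_n\in Y_n$. Let $\lambda_0$ be
$\lambda$ conditioned on the event that $x_n=t_0(n)(w_n)$ for all $n<n_0$. For
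$x$ in this event, put
$$T^x=\{t\in T_{t_0}: t(n)(w_n)=x_n\text{ for all }n<|t|\}.$$
This tree may have terminal nodes.

Let $t$ be an initial segment, of length $k\ge n_0$, of an element of $C$. Write
$\rho_n=\rho(t\res n,w_n,t(n)(w_n))$. The $\lambda_0$-probability that $t\in T^x$
is $\prod_{n_0\le n<k}|Y_n|^{-1}$. When $t\in T^x$, the walk on $T^x$ visits $t$
with probability
$$\prod_{n_0\le n<k}\frac{|Y_n|}{\rho_n\,|S_T(t\res n)|}.$$
Put $c=\prod_n(1+\delta_n)^{-1}>0$. On average over $x$, the walk on $T^x$ thus
visits $t$ with probability at least
$c\prod_{n_0\le n<k}|S_T(t\res n)|^{-1}$. This is $c$ times the corresponding
probability for the walk on $T_{t_0}$. Sum over all such $t$ of length $k$, and
let $k\to\infty$. As $C$ is closed, we obtain
$$\int m_{T^x}(C)\,d\lambda_0(x)\ge c\cdot m_{T_{t_0}}(C)>0.$$
The integrand is Borel and $X$ is full, so there is $x\in X$ with $m_{T^x}(C)>0$.

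\smallskip\noindent\emph{Step 3: Choosing $T'$.}
Apply Lemma \ref{prune} to $T^x$ and $C$, obtaining $T'$ and $k$. Then
\eqref{goal} holds, and it remains to see that $T'$ is a condition. Let $t\in T'$
have length $n\ge n_0$. It extends to a branch of $T^x$ which lies in $C$, so
$(t,w_n,x_n)$ is balanced. Hence $w_n\notin E_t$ and
$|S_{T^x}(t)|\ge|S_T(t)|/(2|Y_n|)$. So $E_t\cup\{w_n\}$ witnesses that
$S_{T^x}(t)$ is $(d_T(n)+1)$-thick. Therefore $d_{T'}(n)\le d_T(n)+1+n+k$ for
$n\ge n_0$, as required.
\end{proof}

Lemma \ref{mainlemma} will give clause (1) of $(*)$. Clause (2) is arranged by
the choice of $\ell$. For a finite binary string $s$, let $[s]$ be the
corresponding basic open subset of $2^\w$.

\begin{defn}
Let $O_i^j\sbst2^\w$ be open, for $i\in\w$ and $j\in\{0,1\}$. For
$t\in\prod_{k<n}\Sigma_k$ and $w\in W_n$, write
$t^w=t(0)(w\res1)\cat\cdots\cat t(n-1)(w\res n)$. Given $E\sbst W_n$, say that
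$f\in\Sigma_n$ is \emph{correct at $t$ off $E$} if there is $i$ such that
$$[t^w\cat f(w)]\sbst O_i^{w(n)}\qquad\text{for all }w\in W_n\sm E.$$
The parameter $\ell$ is \emph{adapted} to the sets $O_i^j$ if, for all $n$ and
$t$, the proportion of $f\in\Sigma_n$ which are not correct at $t$ off
$\emptyset$ is at most $2^{-n^2-1}$.
\end{defn}

\begin{lem}\label{adapted}
Assume that for each $n$, the set $O_n=\bigcup_i\prod_{w\in W_n}O_i^{w(n)}$ has
measure one in $(2^\w)^{W_n}$. Then there is an adapted parameter.
\end{lem}

\begin{proof}
Suppose that $\ell\res n$ is chosen, and let $k=\ell(0)+\dots+\ell(n-1)$. For
$l\ge1$, consider the boxes $\prod_w[s_w]$, with all $s_w$ of length $k+l$, which
are contained in one of the sets $\prod_wO_i^{w(n)}$. Their union increases to
$O_n$ as $l\to\infty$. Take for $\ell(n)$ a value of $l$ for which the complement
of the union has measure at most $2^{-n^2-1}\cdot2^{-k|W_n|}$. This suffices,
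because each box $\prod_w[t^w]$ has measure $2^{-k|W_n|}$.
\end{proof}

\begin{lem}\label{pattern}
If $\ell$ is adapted to the sets $O_i^j$, then $\QQ_\ell$ forces the following.
For all large $n$ there is $i_n$ such that, for all but at most $n^2$ strings
$w\in W_n$, the map $h_{\dot g}$ sends $[w]$ into $O_{i_n}^{w(n)}$.
\end{lem}

\begin{proof}
Given $T$, take $n_0$ such that $d_T(n)\le n^2$ for $n\ge n_0$. Let $t\in T$ have
length $n\ge n_0$, and let $E_t$ witness that $S_T(t)$ is $n^2$-thick.
Correctness of $f$ at $t$ off $E_t$ depends only on $f\res(W_n\sm E_t)$, and it
follows from correctness off $\emptyset$. So the number of incorrect
restrictions is at most
$$2^{-n^2-1}|Y_n|^{|W_n\sm E_t|}\le|S_T(t)|/2.$$
Members of $S_T(t)$ are determined by their restrictions, so at least half of
them are correct at $t$ off $E_t$. Retaining only these successors from level
$n_0$ on, we get a condition below $T$ which forces the assertion.
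\end{proof}

\section{Keeping full sets full}\label{keep}

In this section, $\langle\PP_\alpha:\alpha\le\gamma\rangle$ is a countable support
iteration in which the $\alpha$th iterand is $\QQ_{\dot\ell_\alpha}$, for a
$\PP_\alpha$-name $\dot\ell_\alpha$ of a parameter. Conditions are functions with
countable domain, so that $\PP_\alpha\sbst\PP_\beta$ for $\alpha\le\beta$. Since
the iterands are separative, so is each $\PP_\alpha$.

We show that Corollary \ref{positive} has a counterpart for the whole iteration.
This is close to the treatment of polar ideals and iterated Fubini products in
\cite{Zap}. We give a direct proof, following the usual proof that properness is
preserved \cite{Abraham}.

\begin{thm}\label{polar}
Let $p\in\PP_\gamma$ and let $\tau$ be a name for an element of $2^\w$. There is
a Borel probability measure $m$ on $2^\w$ such that for each Borel set $B$ with
$m(B)>0$, some $q\le p$ forces $\tau\in B$.
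\end{thm}

Fix a countable elementary submodel $N$ of a large $H(\theta)$, containing the
iteration, $p$ and $\tau$. Fix also an enumeration of $N$. For
$\alpha\in N\cap(\gamma+1)$, let $\Gen_\alpha$ be the set of filters on
$\PP_\alpha\cap N$ which are generic over $N$. It is a Borel subset of
$2^{\PP_\alpha\cap N}$. For $G\in\Gen_\alpha$, we write $N[G]$ for the
corresponding extension of the transitive collapse of $N$. By the forcing
theorem, the truth in $N[G]$ of a statement about given names is a Borel function
of $G$. Let $\dot G_\alpha$ name the intersection of $N$ with the generic filter
on $\PP_\alpha$.

\begin{lem}\label{kernel}
Let $\alpha\le\beta$ belong to $N\cap(\gamma+1)$. To all $G\in\Gen_\alpha$ and
$r\in\PP_\beta\cap N$ with $r\res\alpha\in G$ one can assign, in a Borel way,
probability measures $m^{\alpha,\beta}_{G,r}$ with the following properties.
\begin{enumerate}
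\item $m^{\alpha,\beta}_{G,r}$ is concentrated on the $G'\in\Gen_\beta$ with
$G'\cap\PP_\alpha=G$ and $r\in G'$.
\item Let $\dot r$ and $\dot B$ be $\PP_\alpha$-names. Suppose that
$q\in\PP_\alpha$ forces that $m^{\alpha,\beta}_{\dot G_\alpha,\dot r}$ is defined
and that $\dot B$ is a Borel set of positive measure for it. Then there is
$q'\in\PP_\beta$ such that $q'\res\alpha=q$ and $q'\Vdash\dot G_\beta\in\dot B$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\beta$, for all $\alpha$ at once. For $\alpha=\beta$, take
the point mass at $G$.

\smallskip\noindent\emph{First case: $\beta=\alpha+1$.}
Let $\ell$ and $T$ be the values of $\dot\ell_\alpha$ and $r(\alpha)$ in $N[G]$.
Carry out the construction of Proposition \ref{fusion} over $N[G]$, making every
choice by taking the first suitable name in the enumeration of $N$. The resulting
tree $T^*$ is a Borel function of $(G,r)$. For $g\in[T^*]$, the set
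$$G*g=\{s\in\PP_\beta\cap N: s\res\alpha\in G\text{ and }
g\text{ is a branch of }s(\alpha)^G\}$$
belongs to $\Gen_\beta$. Let $m^{\alpha,\beta}_{G,r}$ be the image of $m_{T^*}$
under $g\mapsto G*g$. Then (1) holds.

For (2), work in an extension by $\PP_\alpha$ below $q$, and let $G$, $r$, $B$ be
the values of $\dot G_\alpha$, $\dot r$, $\dot B$. Since $G\in\Gen_\alpha$, each
name for a real which belongs to $N$ has the same value here as in $N[G]$. By
Corollary \ref{positive}, there is $T'\le T^*$ such that $G*g\in B$ for all
$g\in[T']$. Extend $q$ by a name for $T'$. This works, because the value of
$\dot G_\beta$ is $G*g$, where $g$ is the generic branch added at $\alpha$.

\smallskip\noindent\emph{Second case: $\beta=\delta+1$ and $\alpha<\delta$.}
Choose $G'$ according to $m^{\alpha,\delta}_{G,r\res\delta}$, and then $G''$
according to $m^{\delta,\beta}_{G',r}$. Let $m^{\alpha,\beta}_{G,r}$ be the law of
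$G''$. If $B$ has positive measure for this law, then the Borel set of those $G'$
with $m^{\delta,\beta}_{G',r}(B)>0$ has positive measure for
$m^{\alpha,\delta}_{G,r\res\delta}$. Apply the induction hypothesis to this set,
and then the first case.

\smallskip\noindent\emph{Third case: $\beta$ is a limit ordinal.}
Fix $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $N\cap\beta$, and let $D_n$,
$n\in\w$, enumerate the dense subsets of $\PP_\beta$ in $N$. Consider the
following random process, starting from $G_0=G$ and $r_0=r$. Suppose that
$G_n\in\Gen_{\alpha_n}$ and $r_n\res\alpha_n\in G_n$. Let $r_{n+1}$ be the first
element of $D_n\cap N$ such that $r_{n+1}\le r_n$ and
$r_{n+1}\res\alpha_n\in G_n$. It exists because $G_n$ is generic. Then choose
$G_{n+1}$ according to
$$m^{\alpha_n,\alpha_{n+1}}_{G_n,\ r_{n+1}\res\alpha_{n+1}}.$$
Call a finite or infinite sequence $(G_0,G_1,\dots)$ \emph{legal} if each
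$G_{n+1}$ satisfies the requirements in (1) for this measure. The process is
almost surely legal. For an infinite legal sequence $u$, let $\Gamma(u)$ be the
filter on $\PP_\beta\cap N$ generated by the conditions $r_n$. It is generic over
$N$ and contains $r$. Its intersection with $\PP_\alpha$ is a generic filter
contained in $G$, and so equals $G$. Let $m^{\alpha,\beta}_{G,r}$ be the law of
$\Gamma(u)$. This is Borel in $(G,r)$ and satisfies (1).

Let $q$, $\dot r$, $\dot B$ be as in (2). There is a $\PP_\alpha$-name $\dot C$,
forced by $q$ to be a compact set of infinite legal sequences starting from
$(\dot G_\alpha,\dot r)$, of positive probability, with
$\Gamma[\dot C]\sbst\dot B$. For a finite legal sequence $u$, let $v(u)$ be the
probability that the process, continued from $u$, yields an element of $\dot C$.
The function $v$ is Borel, and $v(u)$ is the integral of $v(u\cat G')$ with
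respect to the law of the next term $G'$. So if $v(u)>0$, then the legal choices
of $G'$ with $v(u\cat G')>0$ form a set of positive measure.

Put $q_0=q$. By this observation and the induction hypothesis, we can
successively choose $q_n\in\PP_{\alpha_n}$, with $q_{n+1}\res\alpha_n=q_n$, such
that $q_n$ forces that $(\dot G_{\alpha_0},\dots,\dot G_{\alpha_n})$ is legal and
that $v$ is positive on it. Let $q'=\bigcup_nq_n$. Then $q'$ forces that each
initial segment of $\dot u=(\dot G_{\alpha_n})_{n\in\w}$ extends to an element of
the closed set $\dot C$. Hence it forces $\dot u\in\dot C$, and so
$\Gamma(\dot u)\in\dot B$.

It remains to see that $q'$ forces $\Gamma(\dot u)=\dot G_\beta$. Suppose that
$q''\le q'$ forces $s\in\Gamma(\dot u)$. Then it forces
$s\res\alpha_n\in\dot G_{\alpha_n}$ for each $n$, and separativity gives
$q''\res\alpha_n\le s\res\alpha_n$. The domain of $s$ is contained in
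$N\cap\beta$, so $q''\le s$. Thus $q'$ forces $\Gamma(\dot u)\sbst\dot G_\beta$.
Equality follows, since each element of $\PP_\beta\cap N$ outside the generic
filter $\Gamma(\dot u)$ is incompatible with one of its members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polar}]
Let $G$ be the unique element of $\Gen_0$, and let $m$ be the image of
$m^{0,\gamma}_{G,p}$ under the Borel map $G'\mapsto\tau^{G'}$. If $m(B)>0$, apply
Lemma \ref{kernel}(2) to the set of $G'\in\Gen_\gamma$ with $p\in G'$ and
$\tau^{G'}\in B$.
\end{proof}

\begin{cor}\label{preserve}
Each full subset of $2^\w$ remains full after forcing with $\PP_\gamma$.
\end{cor}

\begin{proof}
Code compact subsets of $2^\w$ by their trees, and write $F_c$ for the set coded
by $c$. Let $X$ be full, suppose that $p$ forces $\lambda(F_\tau)>0$, and take $m$
as in Theorem \ref{polar}. Then $\lambda(F_c)>0$ for $m$-almost all $c$. By
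Fubini's theorem, the Borel set of $x$ with $m(\{c:x\in F_c\})>0$ has positive
measure. Take $x\in X$ in this set. Some $q\le p$ forces $x\in F_\tau$.
\end{proof}

\section{Making $(*)$ true}\label{model}

\begin{choice}
Let $V$ satisfy GCH. Fix an iteration as in Section \ref{keep}, of length $\w_2$.
Let $G$ be generic for $\PP_{\w_2}$, and write $V^\alpha=V[G\cap\PP_\alpha]$. By
the usual book-keeping, we arrange that each parameter in $V[G]$ is used at
cofinally many stages.
\end{choice}

The iterands are proper and have cardinality $\fc$, so the following standard
facts apply \cite{Abraham}. The iteration is proper and $\aleph_2$-c.c. For
$\alpha<\w_2$, CH holds in $V^\alpha$. If $\delta\le\w_2$ has uncountable
cofinality, then each real of $V^\delta$ belongs to an earlier $V^\alpha$. For
$\alpha<\beta$, the model $V^\beta$ is an extension of $V^\alpha$ by an iteration
of the same kind. Since reals are added at all stages, $\fc=\aleph_2$ in $V[G]$.

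For each $\alpha<\w_2$, fix $\aleph_1$ many $\PP_\alpha$-names which are forced to
enumerate the reals of $V^\alpha$. We refer to them as the \emph{listed} names of
stage $\alpha$.

The next lemma says that in $V[G]$ no set of cardinality $\fc$ is universally
null. For earlier models with this property, see \cite{Miller}.

\begin{lem}\label{measure}
In $V[G]$, each subset $X$ of cardinality $\aleph_2$ of a compact metric space is
full for some nonatomic Borel probability measure.
\end{lem}

\begin{proof}
Using a Borel isomorphism, we may assume that $X\sbst2^\w$. It is enough to find
a nonatomic probability measure for which $X$ is not null. We can then restrict
it to a Borel hull of $X$ and normalize.

Suppose that $p\in G$ forces that $|\dot X|=\aleph_2$ and that there is no such
measure. For each listed name $\dot\mu$, choose a name $\dot B$ for a Borel code
such that $p$ forces: If $\dot\mu$ codes a nonatomic probability measure, then
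$\dot X\sbst\dot B$ and $\dot\mu(\dot B)=0$. By the chain condition, $\dot B$ can
be taken to be a $\PP_\beta$-name for some $\beta<\w_2$. So there is $\delta<\w_2$
of cofinality $\w_1$, with $p\in\PP_\delta$, such that the names $\dot B$
associated with stages below $\delta$ are all $\PP_\delta$-names.

Work in $V^\delta$. Each nonatomic probability measure has a null Borel set which
the rest of the iteration forces to contain $\dot X$. As CH holds, there is a name
$\tau$ for an element of $\dot X\sm V^\delta$. Take $m$ for $\tau$ as in Theorem
\ref{polar}. No condition forces $\tau$ to equal a real of $V^\delta$, so $m$ is
nonatomic. Let $B$ be an $m$-null Borel set forced to contain $\dot X$. By the
choice of $m$, some condition forces $\tau\notin B$, a contradiction.
\end{proof}

\begin{thm}\label{star}
The principle $(*)$ holds in $V[G]$.
\end{thm}

\begin{proof}
Work in $V[G]$, and let $L$, $\varphi_i$ and $X$ be as in $(*)$. By Lemma
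\ref{measure}, $X$ is full for a nonatomic probability measure $\mu$ on $L$.

There is a Borel map $\psi:2^\w\to L$ which sends $\lambda$ to $\mu$ and is
continuous at all but countably many points. Indeed, map the Cantor subset of
$[0,1]$ continuously onto $L$, and lift $\mu$ along this map. The quantile function
of the lifted measure is monotone, so it has only countably many discontinuities.
Let $\psi$ be the composition of binary expansion, this quantile function, and the
surjection.

The set $X'=\psi^{-1}[X]$ is full. For if $B$ is Borel and $\lambda(B)>0$, then the
analytic set $\psi[B]$ has positive $\mu$-measure, and so it meets $X$.

Let $O_i^j$ be the interior of $\{y\in2^\w:(-1)^j\varphi_i(\psi(y))>1/2\}$. Fix $n$.
Almost every tuple in $(2^\w)^{W_n}$ consists of points of continuity of $\psi$
with distinct images. Since $X$ is independent, each such tuple from $(X')^{W_n}$
belongs to the open set $O_n$ of Lemma \ref{adapted}. As $(X')^{W_n}$ is full,
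$O_n$ has measure one. So there is a parameter $\ell$ adapted to the sets $O_i^j$.

Next we reflect $X'$ to an intermediate model. Fix a name $\dot X'$ for it, which
we may assume is forced to be full. For each listed name $\dot c$, choose a
maximal antichain deciding whether $\dot c\in\dot X'$. Choose also a name for a
real which belongs to $\dot X'\cap F_{\dot c}$ whenever $\dot c$ codes a compact
set of positive measure. By the chain condition, there are arbitrarily large
$\delta<\w_2$ of cofinality $\w_1$ such that all these choices, for stages below
$\delta$, involve only conditions of $\PP_\delta$. Take one for which $\ell$ and
the sequence of codes of the sets $O_i^j$ belong to $V^\delta$. Then
$X_0=X'\cap V^\delta$ belongs to $V^\delta$ and is full there.

Choose a stage $\alpha\ge\delta$ at which the parameter is $\ell$, and let $g$ be
the generic branch added at this stage. By Corollary \ref{preserve}, $X_0$ is full
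in $V^\alpha$. By Lemma \ref{mainlemma}, the set
$$Z=\{z\in2^\w\cap V^{\alpha+1}:h_g(z)\in X_0\}$$
is full in $V^{\alpha+1}$. By Corollary \ref{preserve} again, it is full in $V[G]$.
Put $\Phi=\psi\circ h_g$. Then $Z\sbst\Phi^{-1}[X]$, which gives clause (1).

Being adapted is absolute, so Lemma \ref{pattern} provides numbers $i_n$ such that
for all large $n$,
$$\lambda\bigl(\{z:h_g(z)\notin O_{i_n}^{z(n)}\}\bigr)\le n^2/2^{n+1}.$$
Clause (2) follows from the Borel--Cantelli lemma.
\end{proof}

Theorems \ref{operators} and \ref{star} together prove Theorem \ref{main}.

\section{Finding convergent sequences in ZFC}\label{zfc}

If $K$ has a nontrivial convergent sequence, then $C(K)$ is not a Grothendieck
space. We conclude by showing that masas of this kind exist in every model.

Let $A$ be a countably infinite abelian group with a proper invariant metric. Let
$\ell_\infty(A)$ act diagonally on $H=\ell_2(A)$, and let $u_a$ be the translation
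by $a\in A$. A function $d\in\ell_\infty(A)$ is a \emph{Higson function} if
$d(\,\cdot+a)-d\in c_0(A)$ for each $a$, that is, if $\pi(d)$ commutes with all
$\pi(u_a)$. The images of these functions in $\cQ$ form an algebra $C(\nu A)$,
where $\nu A$ is the \emph{Higson corona}. We need the following special case of a
theorem of \v Spakula and Tikuisis.

\begin{lem}[{\cite[Theorem 2.8]{SpT}}]\label{roe}
If $A$ has finite asymptotic dimension, then each operator which commutes modulo
$\cK(H)$ with all Higson functions is a norm limit of finite sums
$\sum_a d_au_a$, with $d_a\in\ell_\infty(A)$.
\end{lem}

\begin{thm}
If $A$ has finite asymptotic dimension and $\widehat A$ is its dual group, then
$\nu A\times\widehat A$ is the Gelfand space of a masa of $\cQ$. In particular, ZFC
proves the existence of:
\begin{enumerate}
\item A masa generated by projections whose Gelfand space has nontrivial convergent
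sequences; and
\item A masa with no projections other than $0$ and $1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be the abelian C*-algebra generated by $C(\nu A)$ and the unitaries
$\pi(u_a)$, and let $\mathcal C\sbst\cB(H)$ be the preimage of its commutant. A
character $\chi\in\widehat A$ is a diagonal unitary. Conjugation by it fixes
$\ell_\infty(A)$ and multiplies $u_a$ by $\chi(a)$. So $\widehat A$ acts on $M$ and
on $\mathcal C$.

By Lemma \ref{roe}, the orbits in $\mathcal C$ are norm continuous. As $\widehat A$
is compact and abelian, $\mathcal C$ is the closed span of the eigenvectors of this
action. These have the form $du_a$ with $d\in\ell_\infty(A)$. If $du_a\in\mathcal C$,
then $\pi(d)$ commutes with all translations, and $d$ is a Higson function. Thus
$\pi[\mathcal C]=M$, and $M$ is a masa.

The Gelfand space of $M$ is a closed subset of $\nu A\times\widehat A$ which projects
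onto $\nu A$. Because of the action, it is invariant under translations of the second
coordinate. So it is the whole product.

For (1), take $A=\bigoplus_\w\ZZ/2\ZZ$. Then $\widehat A$ is the Cantor set. Moreover,
$A$ has asymptotic dimension zero, and the covering dimension of a Higson corona is at
most the asymptotic dimension \cite{DKU}.

For (2), take $A=\ZZ^2$. Then $\widehat A$ is a torus. A projection of $C(\nu A)$ lifts
to a $\{0,1\}$-valued Higson function. Such a function changes its value along only
finitely many edges of the grid, so it is constant off a finite set. Hence $\nu A$ is
connected too.
\end{proof}

\end{document}
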